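# A short proof that one non-algebraic entire trajectory forces completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bustinduy and Giraldo proved that a polynomial vector field on $\mathbb C^2$ which is complete on one non-algebraic trajectory is complete. Their proof goes case by case through McQuillan's classification of foliated surfaces. We give a short proof that uses no classification. Its main tools are Seidenberg's theorem, the lemma on the logarithmic derivative and the Hodge index theorem.

## 1. Introduction

**Theorem.** *Let $X$ be a polynomial vector field on $\mathbb C^2$. Suppose that $f'=X(f)$ has an entire solution $f:\mathbb C\to\mathbb C^2$ whose image lies in no algebraic curve. Then $X$ is complete, that is, every solution is entire.*

**Previous results.** The theorem is due to Bustinduy and Giraldo [BG], who work under the standing assumption that $X$ has isolated zeros. Bustinduy [Bu1, Bu2] had settled the case of a trajectory contained in an analytic curve.

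The proof in [BG] follows Brunella's classification of complete polynomial fields [B2]. It starts from McQuillan's theory of foliations with a Zariski-dense entire leaf [M1, M2]. It then treats turbulent foliations, Riccati foliations, tori, suspensions and rational surfaces separately, using Suzuki's normal forms and theorems of Ghys and Green.

Guillot [G], extending his work with Rebelo [GR], later proved a structure theorem for meromorphic vector fields on compact Kähler surfaces with one Zariski-dense single-valued solution. For entire solutions, his proof also rests on McQuillan's theorem. I know of no earlier proof of the theorem above that avoids it.

**What is new.** The contribution is the proof. It uses no Kodaira dimension or minimal models of foliations, no holonomy, and no classification of foliations, fibrations or vector fields. It quotes only classical theorems, and it allows $X$ to vanish along curves.

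The idea is to study the Taylor series of the solution through $z$,
$$\varphi_z(t)=\sum_{n\ge0}\frac{t^n}{n!}\big(X^nx(z),\,X^ny(z)\big),$$
by means of the vector space of polynomials
$$\mathcal W=\operatorname{span}\{X^nx,\ X^ny:\ n\ge0\}.$$
Here $x,y$ are the coordinates and $X$ acts as a derivation.

**Proposition.** *Under the hypotheses of the theorem, one of the following holds:*

1. *$\mathcal W$ is finite-dimensional;*
2. *there is a nonconstant polynomial $g$ such that the restriction of $\mathcal W$ to the curve $\{g=c\}$ is finite-dimensional for all but finitely many $c\in\mathbb C$.*

For example, $X=x\partial_x+xy\partial_y$ has the solution $(e^t,e^{e^t})$ and satisfies (2) with $g=x$.

In §2 we deduce the theorem from the proposition by linear superposition. To prove the proposition, we attach to $X$ a polar divisor $P$ at infinity (§3), show that $P$ is orthogonal to a nonzero nef class (§4), and apply the Hodge index theorem (§5).

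**Borrowed ideas.** The current in §4 is McQuillan's [M1]; see also [B1]. Lemma 4 is a variant of his tautological inequality, in its refined and logarithmic forms [M1, V], and we prove it directly. Andersén [A] used Nevanlinna theory to study complete fields on $(\mathbb C^*)^n$. Lemma 2 is an easy case of a result of Suzuki [Su].

## 2. The proposition implies the theorem

We use the continuous dependence of solutions on initial data in the following form. If $\varphi_{z_0}$ is entire and $\rho>0$, then for $z$ near $z_0$ the solutions $\varphi_z$ are holomorphic and uniformly bounded on $|t|\le\rho$.

**Lemma 1.** *Let $Z\subset\mathbb C^2$ be an irreducible algebraic set such that $\mathcal W|_Z$ is finite-dimensional. If $\varphi_{z_0}$ is entire for one $z_0\in Z$, then $\varphi_z$ is entire for all $z\in Z$.*

*Proof.* Fix $\rho$, and let $U$ be a neighbourhood of $z_0$ in $Z$ whose solutions are holomorphic on $|t|\le\rho$. A polynomial vanishing on $U$ vanishes on $Z$, so the evaluations at points of $U$ span the dual of $\mathcal W|_Z$. Given $z\in Z$, there are therefore finitely many $z_i\in U$ and $c_i\in\mathbb C$ with $p(z)=\sum c_ip(z_i)$ for all $p\in\mathcal W$. Then $\varphi_z=\sum c_i\varphi_{z_i}$ as power series, so $\varphi_z$ converges on $|t|<\rho$. As $\rho$ is arbitrary, $\varphi_z$ is entire. ∎

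**Lemma 2.** *If $\varphi_z$ is entire for all $z$ in a closed ball $B$ of positive radius, then $X$ is complete.*

*Proof.* Let $p_n$ be $X^nx/n!$ or $X^ny/n!$. Then $\deg p_n\le 1+n\delta$, where $\delta$ is the degree of $X$. For every $\rho$, compactness and Cauchy's estimate give $\max_B|p_n|\le C_\rho\,\rho^{-n}$.

Fix $z\in\mathbb C^2$. There is $\kappa\ge1$ such that $|p(z)|\le\kappa^{\deg p}\max_B|p|$ for all polynomials $p$. (Restrict $p$ to a line through $z$ and the centre $s=0$ of $B$, and apply the maximum principle to $p(s)/s^{\deg p}$ outside $B$.) So $\varphi_z$ has radius of convergence at least $\rho/\kappa^\delta$, for every $\rho$. ∎

*Proof of the theorem, assuming the proposition.* In case (1), apply Lemma 1 with $Z=\mathbb C^2$.

In case (2), $g\circ f$ is nonconstant. Choose $t_0$ such that $(g\circ f)'(t_0)\neq0$ and $g(f(t_0))$ is not an exceptional value. Near $f(t_0)$, the function $g$ is a submersion and $f$ is transverse to its level curves. So a neighbourhood of $f(t_0)$ is filled by discs, each of which meets $f(\mathbb C)$ and lies in an irreducible component of a non-exceptional level curve. By Lemma 1, all solutions starting in this neighbourhood are entire. Lemma 2 finishes the proof. ∎

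## 3. The polar divisor

Call a holomorphic vector field *elementary* at $q$ if it is nonzero at $q$, or if it vanishes at $q$ and its linear part there has a nonzero eigenvalue. Its zeros need not be isolated.

Locally, a meromorphic vector field on a surface is a meromorphic function times a *generator* $V$, which is a holomorphic field with isolated zeros. We use Seidenberg's theorem ([Se]; see [B3, Chapter 1]):

> After finitely many blow-ups over a given singular point, all singularities above it are *reduced*: the generator is elementary, and the ratio of its eigenvalues is not a positive rational. Blowing up a regular or reduced point produces an invariant exceptional curve carrying only reduced singularities.

Let $M\supset\mathbb C^2$ be obtained from $\mathbb P^2$ by blow-ups at infinity. We write $D=M\setminus\mathbb C^2$. This is a reduced normal crossing divisor with smooth components.

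**Lemma 3.** *There are such a surface $M$ and an effective divisor $P$ supported on $D$ with the following property. For every local equation $h$ of $P$, the field*
$$Y=hX$$
*is holomorphic, tangent to $D$, and elementary at every point of $P$.*

In particular, on $M\setminus P$ the field $X$ itself is holomorphic and tangent to $D$. We allow $P=0$.

*Proof.* Let $\Delta$ be the union of $D$ and the closures of the curves in $\mathbb C^2$ along which $X$ vanishes. By Seidenberg's theorem and embedded resolution of curves, we may assume that, along $D$, the singularities are reduced and $\Delta$ has normal crossings.

We may also assume that, along $D$, the non-invariant branches of $\Delta$ are transverse to $V$ and pairwise disjoint. This is standard, and here is the argument. Suppose $\{u=0\}$ is such a branch and $Vu(q)=0$. In the chart $u=u_1w$ of the blow-up at $q$, we have $Vu_1=Vu/w$ on $\{u_1=0\}$. If $V(q)=0$, the order of tangency therefore drops. If $V(q)\ne0$, the new generator $wV$ has the same order of tangency but vanishes at the new point, so the next blow-up lowers the order. Finally, one blow-up separates two crossing branches.

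Near $q\in D$, put $Y_0=uV$ if $\{u=0\}$ is a non-invariant branch of $\Delta$ through $q$, and $Y_0=V$ if there is none. Then $Y_0$ is elementary and tangent to $\Delta$. After absorbing a unit into $Y_0$,
$$X=u^iw^j\,Y_0,$$
where either $\Delta=\{uw=0\}$, or $\Delta=\{u=0\}$ and $j=0$.

The product of $u$ with a holomorphic field tangent to $\{u=0\}$ is never elementary on that curve. So $i$ is the largest integer for which $u^{-i}X$ is holomorphic and tangent to $\{u=0\}$ at its general points. Thus the exponent depends only on the component of $\Delta$, and it can be negative only on components of $D$.

At a corner of $\Delta$ we have $Y_0=au\partial_u+bw\partial_w$ with $(a(q),b(q))\neq(0,0)$. In the chart $w=uw_1$ of the blow-up this becomes
$$au\,\partial_u+(b-a)w_1\partial_{w_1},$$
and the other chart is symmetric. So $Y_0$ remains elementary and tangent to $\Delta$. The two new corners have exponents $(i+j,j)$ and $(i,i+j)$. By Euclid's algorithm, finitely many such blow-ups give $ij\ge0$ at every corner on $D$.

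Let $P$ be the sum of the components with negative exponent $i$, each with multiplicity $-i$. At points of $P$ the monomial $u^iw^j$ is $1/h$ up to a unit, and elsewhere it is holomorphic. ∎

We fix $M$, $D$ and $P$, and keep the notation $Y=hX$. Let $K$ be a canonical divisor of $M$. Let $H$ be the total transform of the line at infinity, so that $H$ is effective, supported on $D$, and $H^2=1$.

## 4. A nef class orthogonal to $P$

Fix a Kähler form $\omega$ on $M$. For a smooth $2$-form $\alpha$ put
$$T_\alpha(r)=\int_1^r\frac{ds}{s}\int_{|t|<s}f^*\alpha,\qquad T(r)=T_\omega(r).$$
For an effective divisor $E$ with defining section $\sigma_E$, choose a Hermitian metric on $\mathcal O(E)$ with $\|\sigma_E\|\le1$, and let $\gamma_E$ be its Chern form. Put $\lambda_E=-\log\|\sigma_E\|\ge0$, and let $m(r,E)$ be the mean of $\lambda_E\circ f$ on $|t|=r$.

We need two classical facts; see [Ha] and [NW].

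* **First main theorem.** Since $f(\mathbb C)\not\subset E$,
$$0\le m(r,E)\le T_{\gamma_E}(r)+O(1).\tag{1}$$
If $f$ omits $E$, then $m(r,E)=T_{\gamma_E}(r)+O(1)$. Also, for each rational function $R$, the Nevanlinna characteristic of $R\circ f$ is $O(T(r))$.

* **Lemma on the logarithmic derivative.** If $\phi$ is a nonconstant meromorphic function on $\mathbb C$ with characteristic $T(r,\phi)$, then the mean of $\log^+|\phi'/\phi|$ on $|t|=r$ is $O(\log T(r,\phi)+\log r)$ outside a set of finite measure.

The map $f$ is not polynomial, because its image lies in no algebraic curve. Hence $\log r=o(T(r))$. Since $(R\circ f)'=(XR)\circ f$, every nonconstant rational function $R$ satisfies
$$\frac1{2\pi}\int_0^{2\pi}\log^+\Big|\frac{XR}{R}\big(f(re^{i\vartheta})\big)\Big|\,d\vartheta=o(T(r))\tag{2}$$
outside a set of finite measure.

**Lemma 4.** *For every $\varepsilon>0$, we have $m(r,P)\le\varepsilon T(r)$ outside a set of finite measure.*

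*Proof.* Call $q\in P$ *good* if there is a rational function $R$ such that $YR/R$ is holomorphic and nonzero at $q$. Since $X=Y/h$, near a good point we have
$$\lambda_P\le\log^+|XR/R|+O(1).\tag{3}$$

*The bad points.* Take rational functions $u,w$ that are coordinates centred at $q$, with $D=\{u=0\}$ or $D=\{uw=0\}$ near $q$.

* If $Y(q)\ne0$, then $R=1+u$ or $R=1+w$ shows that $q$ is good.
* At a corner, $Y=au\partial_u+bw\partial_w$ is elementary, so $R=u$ or $R=w$ works.
* Otherwise $D=\{u=0\}$ and $Y=au\partial_u+b\partial_w$ with $b(q)=0$. If $a(q)\ne0$, then $R=u$ works.

Since $Y$ is elementary, at a bad point we therefore have
$$D=\{u=0\},\qquad Y=au\,\partial_u+b\,\partial_w,\qquad a(q)=b(q)=0,\quad \partial_wb(q)\ne0.$$
The field $Y$ is nonzero at all other nearby points of $D$. So the bad points form a closed discrete subset of $P$, and their number $\nu$ is finite.

*Approximate invariant curves.* At a bad point $q$, for each $N\ge1$ there is a function $w_N=w+p_N(u)$, with $p_N$ a polynomial vanishing at $0$, such that
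$$Yw_N=e\,w_N+c\,u^N\tag{4}$$
for some holomorphic germs $e,c$. Restricting any such identity to $u=0$ gives $e(q)=\partial_wb(q)\neq0$.

To construct $w_N$, start with $w_1=w$. Given (4), put $w_{N+1}=w_N+\beta u^N$ with $\beta=c(q)/e(q)$. Then
$$Yw_{N+1}=e\,w_{N+1}+(c-\beta e+\beta Na)\,u^N.$$
The bracket vanishes at $q$, so it lies in the ideal $(w_{N+1},u)$. This gives (4) for $N+1$.

*An auxiliary curve.* Let $N=n^2$ and $d=2\nu n$. At each bad point the ideal $(w_N,u^N)$ has codimension $N$, whereas
$$h^0(M,dH)=\binom{d+2}{2}>\nu N.$$
So some nonzero section of $\mathcal O(dH)$ belongs to all these ideals. Let $E$ be its divisor. By (1),
$$m(r,E)\le C_0\,d\,T(r)+O(1),$$
where $C_0$ does not depend on $n$.

Let $k$ be the largest multiplicity in $P$. Work near a bad point, and let $C_1$ be a large constant. Where $|w_N|\ge C_1|u|^N$, formula (4) bounds $|Yw_N/w_N|$ away from zero, so (3) holds with $R=w_N$. Where $|w_N|\le C_1|u|^N$, we have $\|\sigma_E\|=O(|u|^N)$, so $\lambda_P\le\frac kN\lambda_E+O(1)$.

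By compactness of $M$, there are thus finitely many nonconstant rational functions $R_i$ such that, outside finitely many curves,
$$\lambda_P\le\sum_i\log^+\Big|\frac{XR_i}{R_i}\Big|+\frac kN\lambda_E+O(1).$$
Compose with $f$, average over $|t|=r$, and use (2). Outside a set of finite measure we get
$$m(r,P)\le\Big(\frac{2\nu kC_0}{n}+o(1)\Big)T(r).$$
Taking $n$ large proves the lemma. ∎

**Lemma 5.** *There is a closed positive $(1,1)$-current $\Theta$ on $M$ such that:*

* *(a) $\Theta$ is supported in the closure of $f(\mathbb C)$, and its contraction $i_Y\Theta$ with each local field $Y$ is zero;*
* *(b) its class $\theta$ is nonzero and nef, and $\theta\cdot C=0$ for every component $C$ of $P$.*

*Proof.* We use Ahlfors' length–area argument. Let $A(s)=sT'(s)$ be the area of $f$ on $|t|<s$, and let $L(s)$ be the length of $f$ on $|t|=s$. The Cauchy–Schwarz inequality gives first $L(s)^2\le2\pi sA'(s)$, and then
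$$\Big(\int_1^rL(s)\frac{ds}s\Big)^2\le2\pi A(r)\log r.$$
The set of $r\ge2$ with $A(r)\log r>T(r)^{3/2}$ has finite measure for $dr/(r\log r)$, since $\int_2^\infty T'T^{-3/2}\,dr<\infty$. Its complement therefore has infinite Lebesgue measure. By Lemma 4, we can choose $r_n\to\infty$ such that
$$\int_1^{r_n}L(s)\frac{ds}s=o(T(r_n)),\qquad m(r_n,P)=o(T(r_n)).\tag{5}$$

The positive currents $\alpha\mapsto T_\alpha(r_n)/T(r_n)$ have mass one. Let $\Theta$ be the limit of a subsequence. It is closed by Stokes' formula and the first estimate in (5). It has mass one, so $\theta\ne0$.

The assertion on the support is clear. For any $3$-form $\eta$, the $2$-form $i_Y\eta$ pulls back to zero on every holomorphic curve to which $Y$ is tangent. Applied to $f$, this gives $i_Y\Theta=0$.

By (1), $\theta\cdot E\ge0$ for every effective divisor $E$. Since $f$ omits $P$, the second estimate in (5) gives $\theta\cdot P=0$. Together these prove (b). ∎

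## 5. Proof of the proposition

The space $H^{1,1}(M,\mathbb R)$ is spanned by divisors. A nef class has nonnegative square by Kleiman's theorem, and the intersection form has signature $(1,h^{1,1}-1)$ by the Hodge index theorem; see [L] and [GH]. By Lemma 5(b), every divisor $G$ supported on $P$ therefore satisfies
$$G^2\le0,\quad\text{with equality only if the class of $G$ lies in }\mathbb R\theta.\tag{6}$$

**Lemma 6.** *If the intersection matrix of the components of $P$ is not negative definite, then there is a nonconstant rational function $g$ on $M$ whose poles lie in $P$.*

*Proof.* By (6) this integer matrix is negative semidefinite. So there is an integral divisor $F\ne0$ supported on $P$ with $F^2=0$. Replacing the coefficients of $F$ by their absolute values does not decrease $F^2$, so we may take $F$ effective. By (6), after rescaling $\Theta$ by a positive constant, $F$ has class $\theta$. In particular, $F$ is nef and $P\cdot F=0$.

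*Case 1: $Y$ does not vanish identically on any component of $F$.*

Let $C$ be a component of $F$. The local fields $Y$ restrict to a nonzero section of $T_C\otimes\mathcal O(P)|_C$. This section vanishes wherever $C$ meets another component of $D$, because $Y$ is tangent to both. By adjunction,
$$(D-C)\cdot C\le-(K+C)\cdot C+P\cdot C,$$
that is, $(K+D)\cdot C\le P\cdot C$. Summing with the multiplicities of $F$ gives $(K+D)\cdot F\le0$.

Since $H^2=1$ and $F^2=0$, the Hodge index theorem gives $H\cdot F\neq0$. As $H$ is supported on $D$ and $F$ is nef, it follows that $D\cdot F>0$. Hence $K\cdot F<0$. We have $\chi(\mathcal O_M)=1$ and $h^2(F)=h^0(K-F)\le h^0(K)=0$, so Riemann–Roch gives
$$h^0(F)\ge1+\tfrac12(F^2-K\cdot F)>1.$$
This provides $g$.

*Case 2: $Y$ vanishes identically on a component $C$ of $F$.*

Near a general point $q$ of $C=\{u=0\}$, take $h=u^k$ with $k\ge1$ and write $Y=uV$. Since $Y$ is elementary, $Vu(q)\ne0$. Choose the second coordinate $w$ to be a first integral of $V$. On a small bidisc $U$ centred at $q$ we then have
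$$Y=e\,u\,\partial_u,\qquad X=e\,u^{1-k}\partial_u,$$
with $e$ holomorphic and nowhere zero.

The solution $f$ never enters $U$, since it would then reach $D$ in finite time. Indeed, suppose $f(t_0)=(u_0,w_0)\in U$. The identity
$$f\Big(t_0+\int_{u_0}^u\frac{s^{k-1}\,ds}{e(s,w_0)}\Big)=(u,w_0)$$
holds for $u$ near $u_0$, and hence on the whole $u$-disc. At $u=0$ it contradicts $f(\mathbb C)\subset\mathbb C^2$. Thus $\Theta=0$ on $U$.

The current $\Theta$ is cohomologous to the current of integration $[F]$. By the $\partial\bar\partial$-lemma, there is a distribution $\psi$ on $M$ with
$$\tfrac i\pi\partial\bar\partial\psi=[F]-\Theta.$$
We have $i_Y\Theta=0$ by Lemma 5, and $i_Y[F]=0$ because $Y$ is tangent to $F$. Since $Y$ is holomorphic,
$$\bar\partial(Y\psi)=i_Y\,\partial\bar\partial\psi=0.$$
So each local distribution $Y\psi$ is a holomorphic function. The quotient $Y\psi/h$ does not depend on the choice of $h$. These quotients therefore define a meromorphic, hence rational, function $g$ on $M$ with poles in $P$.

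On $U$, the Poincaré–Lelong formula gives $\psi=\ell\log|u|+\psi_0$, where $\ell>0$ is the multiplicity of $C$ in $F$ and $\psi_0$ is pluriharmonic. Hence
$$Y\psi=e\,(\ell/2+u\,\partial_u\psi_0),$$
which is nonzero at $q$. So $g$ has a pole along $C$, and it is nonconstant. ∎

*Proof of the proposition.* The functions $x$ and $y$ are sections of $\mathcal O(H)$. On $M\setminus P$ the field $X$ is holomorphic and tangent to $D$, so it does not increase pole orders there. Therefore
$$\mathcal W\subset H^0\big(M\setminus P,\ \mathcal O(H)\big).\tag{7}$$

Suppose first that the intersection matrix of the components of $P$ is negative definite, or that $P=0$. For a nonzero $p\in\mathcal W$ write
$$\operatorname{div}(p)+H=E-G,$$
with $E$ and $G$ effective and without common components. By (7), $G$ is supported on $P$. Moreover,
$$0\le E\cdot G=H\cdot G+G^2.$$
By negative definiteness, only finitely many integral divisors $G$ supported on $P$ satisfy this inequality. Hence $\mathcal W\subset H^0(M,H+G_0)$ for a fixed divisor $G_0$, and $\mathcal W$ is finite-dimensional. This is alternative (1).

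Otherwise, let $g$ be the function from Lemma 6. It has no poles in $\mathbb C^2$, so it is a polynomial. Let $G$ be its polar divisor and $G_c$ the zero divisor of $g-c$. These divisors are linearly equivalent and have no common component, so $G^2\ge0$. By (6), the class of $G$ is a multiple of $\theta$. Hence
$$G_c\cdot P=G\cdot P=0.$$
For all but finitely many $c$, the divisor $G_c$ has no component in $P$, and so it is disjoint from $P$. By (7), the elements of $\mathcal W$ then restrict to sections of the fixed line bundle $\mathcal O(H)$ on the compact curve $G_c$. Such sections form a finite-dimensional space. This is alternative (2). ∎

This proves the proposition and, by §2, the theorem.
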